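\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\RR{\mathcal{R}}
\newcommand\UU{\mathcal{U}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of the rank parity congruences]{A short proof of the congruences modulo powers of $5$ for the rank parity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan's mock theta function $f(q)$ counts partitions with a sign given by the parity of the rank. In 2021 Chen, Chen and Garvan proved a family of congruences modulo powers of $5$ for its coefficients, using a number of identities verified by computer. We give a short proof that can be checked by hand. It needs no initial values of the $U_5$ operator, and its only $5$-adic input is one estimate for the substitution $q\mapsto q^5$. We also show that the moduli are best possible.
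\end{abstract}

\maketitle

\section{Introduction}

The partition function $p(n)$ satisfies Ramanujan's congruences
\[
p(n)\equiv0\pmod{5^\alpha}\qquad\text{whenever }24n\equiv1\pmod{5^\alpha},
\]
for which Watson \cite{Wa38} published a proof in 1938. The case $\alpha=1$ has two well-known combinatorial explanations. One uses Dyson's \textit{rank}, the largest part less the number of parts \cite{Dy,AS}. The other uses the \textit{crank} of Andrews and Garvan \cite{AG}. Choi, Kang and Lovejoy \cite{CKL} showed that the excess of partitions of $n$ with even crank over those with odd crank is a multiple of $5^{\alpha+1}$ when $24n\equiv1\pmod{5^{2\alpha+1}}$.

The corresponding excess for the rank is the \textit{rank parity function} $a_f(n)$. It is generated by the third order mock theta function
\begin{align*}
f(q)&=\sum_{n\ge0}a_f(n)q^n=\sum_{n\ge0}\frac{q^{n^2}}{(1+q)^2\cdots(1+q^n)^2}\\
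&=1+q-2q^2+3q^3-3q^4+3q^5-5q^6+7q^7-6q^8+6q^9-\cdots.
\end{align*}
Our purpose is to give a short proof of the following result.

\begin{theorem}[{Chen, Chen and Garvan \cite[Theorem 1.2]{CCG}}]\label{thm:main}
Let $\delta_\alpha$ be the least positive solution of $24\delta_\alpha\equiv1\pmod{5^\alpha}$. If $\alpha\ge3$ and $n\ge0$, then
\begin{equation}\label{eq:main}
a_f(5^\alpha n+\delta_\alpha)+a_f(5^{\alpha-2}n+\delta_{\alpha-2})\equiv0\pmod{5^{\lfloor\alpha/2\rfloor}}.
\end{equation}
\end{theorem}

According to \cite{CCG2}, Fricke observed these congruences independently. The only earlier proof we know is that of \cite{CCG}. It finds the generating function $G$ of $a_f(5n-1)+a_f(n/5)$ from Mao's dissections of Lambert series, a system of five linear equations and a ten-term identity on $\Gamma_1(20)$. It then controls the iterates of $U_5$ on $G$ by a five-term recurrence, which needs a modular equation verified on $\Gamma_0(50)$ and ten initial identities verified by computer.

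We show instead that $G$ is the logarithmic derivative of a Hauptmodul $t$ divided by a single eta-product $Q$ (Theorem \ref{thm:gen}). This rests on Zwegers's form of Watson's transformation of $f(q)$ and a comparison of three coefficients. It follows that $GQt^{-n}$ has no constant term unless $n=0$. We can therefore leave $G$ alone and apply $q\mapsto q^5$ to the other factor. This substitution, unlike $U_5$, is multiplicative. So one estimate for $t(5\tau)/t(\tau)^5$ (Lemma \ref{lem:fund}) handles all powers of $t$, and the five-term recurrence and its initial identities disappear.

The function $t$ and the combination $a_f(5n-1)+a_f(n/5)$ are taken from \cite{CCG}. So is the shape of the final induction, which goes back to Watson. Zwegers's theorem was used in \cite{CCG2} to transfer \eqref{eq:main} to the mock theta function $\omega(q)$, and removing a nonholomorphic part by operating on Fourier expansions is a standard device \cite{BO}. Pairing weights $1/2$ and $3/2$ by a constant term is the idea behind Zagier's duality \cite{Za}. Lemma \ref{lem:fund} is an elementary case of the overconvergence of Frobenius, due to Deligne and Dwork \cite{Dw}. Other $p$-adic treatments of congruences of Ramanujan's type can be found in \cite{Ca,Li,Div}. We use no results from the $p$-adic theory.

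Section \ref{sec:mod} collects the modular identities we need, and Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:further}, which is not needed for that proof, shows that the theorem is sharp.

\subsection*{Some Remarks and Notation}
We write $y=\IM\tau>0$, $q^r=e^{2\pi ir\tau}$, and
\[
\eta_d=\eta(d\tau)=q^{d/24}\prod_{n\ge1}(1-q^{dn}).
\]
For a Laurent series $F$ in $q^{1/24}$, we let $\CT(F)$ be its constant term and put
\[
DF=q\,\frac{dF}{dq},\qquad V(F)(\tau)=F(5\tau).
\]
The $5$-adic valuation on $\Q$ is $\nu$, with $\nu(0)=\infty$. We set $a_f(x)=0$ unless $x$ is a nonnegative integer.

\section{Modular Functions}\label{sec:mod}

\subsection{Background theory}
A function $F$ on the upper half-plane, not necessarily holomorphic, \textit{has weight $2$} on a group $\Gamma$ if $F(\gamma\tau)=(c\tau+d)^2F(\tau)$ for all $\gamma=\mat abcd\in\Gamma$.

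The group $\Gamma_0(10)$ has index $18$ in $\mathrm{SL}_2(\Z)$. Its cusps are $\infty$, $1/2$, $1/5$, $0$, of widths $1$, $5$, $2$, $10$, and we measure orders at cusps in the local parameter. Suppose $F\ne0$ has weight $2$ on $\Gamma_0(10)$, is holomorphic in the upper half-plane and is meromorphic at the cusps. By the valence formula \cite[Theorem 4.1.4]{Ra}, its orders at the four cusps add up to at most $2\cdot18/12=3$.

By Newman's criterion \cite{Ne}, $\prod_{d\mid N}\eta_d^{m_d}$ is a modular function on $\Gamma_0(N)$ if $\sum m_d=0$, both $\sum dm_d$ and $\sum(N/d)m_d$ are multiples of $24$, and $\prod d^{|m_d|}$ is a square. For $N=10$ and $c\mid10$, Ligozat's formula \cite{Lig} gives its order at the cusp $1/c$ as $\frac{10}{c}\sum_d (c,d)^2m_d/(24d)$.

\subsection{Eta-product identities}
Put
\[
t=\frac{\eta_1^2\eta_{10}^4}{\eta_2^4\eta_5^2}=q-2q^2+3q^3-\cdots,\qquad
Q=\frac{\eta_2^3\eta_5^2}{\eta_1\eta_{10}},\qquad
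S=\frac{\eta_1^5}{\eta_2^2}.
\]
The series $t/q$, $Q/q^{5/24}$ and $S/q^{1/24}$ lie in $1+q\Z[[q]]$. In particular $\Z((q))=\Z((t))$. The next two identities are due to Ramanujan.

\begin{lemma}\label{lem:eta}
We have
\[
1-t=\frac{\eta_1\eta_5^3}{\eta_2^3\eta_{10}},\qquad
1-5t=\frac{\eta_1^5\eta_{10}}{\eta_2^5\eta_5}.
\]
\end{lemma}

\begin{proof}
The function $t$ and the two right sides are modular functions on $\Gamma_0(10)$. Their orders at $(\infty,1/2,1/5,0)$ are $(1,-1,0,0)$, $(0,-1,1,0)$ and $(0,-1,0,1)$. Subtracting a suitable multiple of $t$ from either right side removes its only pole and leaves a constant. The expansions $1-q+\cdots$ and $1-5q+\cdots$ now give the result.
\end{proof}

\subsubsection*{A modular equation}
Let $T=V(t)$ and $u=T/t^5\in1+t\Z[[t]]$.

\begin{lemma}\label{lem:modeq}
We have
\begin{gather}
\frac{(1-T)(1-5T)^5}{T}=\frac{(1-t)^5(1-5t)}{t^5},\label{eq:modeq}\\
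V(S)=Q\,(1-t),\qquad
V(Q)=S\,t(1-t)^3\,\frac{u^{1/2}}{(1-5t)(1-5T)^3}.\label{eq:VSQ}
\end{gather}
\end{lemma}

\begin{proof}
Adding exponents in Lemma \ref{lem:eta} gives $V(S)=Q(1-t)$ and, with $\rho=Q/S$,
\[
\frac{(1-t)(1-5t)^5}{t}=\frac{\eta_1^{24}}{\eta_2^{24}},\quad
\frac{(1-t)^5(1-5t)}{t^5}=\frac{\eta_5^{24}}{\eta_{10}^{24}},\quad
\frac{t(1-t)^2}{(1-5t)^8}=\rho^6.
\]
The first two of these imply \eqref{eq:modeq}, that is, $1-T=u(1-t)^5(1-5t)/(1-5T)^5$. The third then gives
\[
\bigl(\rho\,V(\rho)\bigr)^6=\frac{tT(1-t)^2(1-T)^2}{(1-5t)^8(1-5T)^8}
=\frac{t^6(1-t)^{12}u^3}{(1-5t)^6(1-5T)^{18}}.
\]
Take the sixth root with leading coefficient $1$, and use $V(Q)=V(\rho)V(S)=S(1-t)\rho\,V(\rho)$.
\end{proof}

Equation \eqref{eq:modeq} is a form of \cite[Theorem 2.6]{CCG} in which the variables are separated.

\subsection{The transformation of $f(q)$}
Let
\[
\omega(q)=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2},\qquad
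\beta(x)=\int_x^\infty\frac{e^{-\pi s}}{\sqrt s}\,ds.
\]
We quote one result on mock theta functions. It is Zwegers's form of a transformation of Watson \cite{Wa36}, with the period integrals evaluated term by term.

\begin{theorem}[{Zwegers \cite[Theorem 3.6]{Zw}}]\label{thm:Zw}
The functions
\begin{align*}
h_0(\tau)&=q^{-1/24}f(q)-2\sum_{m\equiv1\,(6)}\sgn(m)\,\beta(m^2y/6)\,q^{-m^2/24},\\
h_1(\tau)&=2q^{1/3}\omega(q^{1/2})-2\sum_{m\equiv1\,(3)}(-1)^m\sgn(m)\,\beta(2m^2y/3)\,q^{-m^2/6}
\end{align*}
satisfy $h_0(-1/\tau)=\sqrt{-i\tau}\,h_1(\tau)$.
\end{theorem}

\begin{cor}\label{cor:Zw}
The product $h_0S$ has weight $2$ on $\Gamma_0(2)$, and $y^{3/4}|S|$ is bounded. Put $H(\tau)=y^{1/4}|h_0(\tau)|$ and let $\gamma=\mat abcd\in\mathrm{SL}_2(\Z)$. As $y\to\infty$, uniformly in the real part of $\tau$,
\begin{equation}\label{eq:growth}
H(\gamma\tau)=
\begin{cases}
O(y^{1/4}e^{\pi y/12})&\text{if $c$ is even},\\
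o(1)&\text{if $c$ is odd}.
\end{cases}
\end{equation}
\end{cor}

\begin{proof}
From $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ we get $S(-1/\tau)=2(-i\tau)^{3/2}S^*(\tau)$, where $S^*=\eta(\tau)^5/\eta(\tau/2)^2\in q^{1/6}\Z[[q^{1/2}]]$. So the $\Gamma_0(2)$-invariant function $y^{3/4}|S|$ tends to $0$ at both cusps, and is bounded.

The function $h_0S$ has period $1$, and $\tau^{-2}(h_0S)(-1/\tau)=-2h_1S^*$ has period $2$. Since $-I$, $\mat1101$ and $\mat1021$ generate $\Gamma_0(2)$, the product $h_0S$ has weight $2$ on this group. It follows that $H$ is $\Gamma_0(2)$-invariant.

Thus $H(\gamma\tau)=H(\tau)$ if $c$ is even. If $c$ is odd, then $H(\gamma\tau)=H(-1/(\tau+k))=y^{1/4}|h_1(\tau+k)|$ with $k=0$ or $1$. Now \eqref{eq:growth} follows from $\beta(x)\le e^{-\pi x}$.
\end{proof}

\section{The rank parity function modulo powers of $5$}\label{sec:proof}

\subsection{A Generating Function}
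Define
\[
G=\sum_{n\ge0}\bigl(a_f(5n-1)+a_f(n/5)\bigr)q^{n-5/24}=q^{-5/24}(1-3q+6q^2-\cdots).
\]

\begin{theorem}\label{thm:gen}
We have $GQ=Dt/t$.
\end{theorem}

\begin{proof}
By \eqref{eq:VSQ} we must show that $\Phi=G\,V(S)$ equals $\Psi=(1-t)Dt/t$. Both are holomorphic in the upper half-plane. Our starting point is
\begin{equation}\label{eq:Gh}
G(\tau)=h_0(5\tau)+\frac15\sum_{j=0}^4h_0\Bigl(\frac{\tau+24j}5\Bigr).
\end{equation}
Indeed, the average keeps exactly those terms of $h_0$ whose exponent $N/24$ has $5\mid N$. So the terms coming from $f$ add up to $G$. In the nonholomorphic sum the surviving indices are $m=-5m'$ with $m'\equiv1\pmod6$, and each such term cancels the term of index $m'$ in $h_0(5\tau)$.

\textit{Weight.} By Newman's criterion $S(25\tau)/S(\tau)$ is a modular function on $\Gamma_0(50)$, so $F(\tau)=h_0(\tau)S(25\tau)$ has weight $2$ on that group. Hence $F(\tau/5)$ has weight $2$ on the subgroup of $\Gamma_0(10)$ defined by $5\mid b$. The matrices $\mat1{24j}01$, $0\le j\le4$, represent the cosets of this subgroup. Therefore
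\[
\Phi(\tau)=(h_0S)(5\tau)+\frac15\sum_{j=0}^4F\Bigl(\frac{\tau+24j}5\Bigr)
\]
has weight $2$ on $\Gamma_0(10)$. So does $\Psi$, because $t$ is a modular function.

\textit{Cusps.} Let $\gamma=\mat abcd\in\mathrm{SL}_2(\Z)$, and let $M$ run over the six matrices $\mat5001$ and $\mat1{24j}05$. By \eqref{eq:Gh} and the boundedness of $y^{3/4}|S|$,
\[
y\,\bigl|(c\tau+d)^{-2}\Phi(\gamma\tau)\bigr|=\IM(\gamma\tau)\,|\Phi(\gamma\tau)|\ll\sum_MH(M\gamma\tau).
\]
Write $M\gamma=\gamma'M'$ with $\gamma'\in\mathrm{SL}_2(\Z)$ and $M'$ an upper triangular integer matrix of determinant $5$. Then $\IM(M'\tau)=5^{\pm1}y$, and the lower left entry of $\gamma'$ has the parity of $c$. By \eqref{eq:growth}, the sum is $o(1)$ for odd $c$ and $O(y^{1/4}e^{5\pi y/12})$ for even $c$. So $\Phi$ vanishes at $0$ and $1/5$. At $1/2$ the local parameter has modulus $e^{-2\pi y/5}$, and $5/12<4/5$, so $\Phi$ has at most a simple pole there.

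The same holds for $\Psi$, since $Dt/t$ is holomorphic at every cusp and vanishes at the cusps where $t$ has order $0$.

\textit{Conclusion.} If $\Phi-\Psi$ were nonzero, its order at $\infty$ would be at most $3+1-1-1=2$ by the valence formula. But modulo $q^3$,
\[
\Psi\equiv(1-q+2q^2)(1-2q+2q^2)\equiv1-3q+6q^2\equiv\Phi.\qedhere
\]
\end{proof}

From here on we work only with formal series.

\subsection{A Fundamental Lemma}
Consider the ring
\[
\RR=\Bigl\{\sum_{i\ge0}r_it^i\in\Q[[t]]\;:\;6\nu(r_i)\ge i\text{ for all }i\Bigr\},
\]
which is closed under $t$-adic limits. Let $\UU$ be the set of its elements with constant term $1$. The binomial series for the exponents $-1$ and $1/2$ have $5$-integral coefficients. Hence $\UU$ is a multiplicative group that is closed under $w\mapsto w^{1/2}$.

\begin{lemma}[A Fundamental Lemma]\label{lem:fund}
The series $u=T/t^5$ belongs to $\UU$.
\end{lemma}

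\begin{proof}
Add $1$ to both sides of \eqref{eq:modeq}. The result is $A(T)/T=B(t)/t^5$, where
\begin{align*}
A(x)&=1-5^2x+11\cdot5^2x^2-12\cdot5^3x^3+7\cdot5^4x^4-2\cdot5^5x^5+5^5x^6,\\
B(x)&=1-10x+35x^2-60x^3+55x^4-25x^5+5x^6.
\end{align*}
So $u$ is a fixed point of the map $w\mapsto A(t^5w)/B(t)$ on $\Q[[t]]$. By inspection $B(t)\in\UU$ and every term of $A(t^5)$ lies in $\RR$, so this map sends $\UU$ into itself. It also raises the $t$-order of the difference of two series by at least $5$. Its iterates at $w=1$ therefore lie in $\UU$ and converge to $u$.
\end{proof}

Put $(Q_j,d_j)=(Q,1)$ for even $j$, and $(Q_j,d_j)=(S,4)$ for odd $j$.

\begin{cor}\label{cor:b}
For $j\ge0$ and $n\in\Z$ there are integers $b_j(n,k)$ with
\begin{equation}\label{eq:b}
V(Q_{j+1}t^{-n})=\sum_{k\le5n}b_j(n,k)\,Q_jt^{-k},\qquad 6\nu(b_j(n,k))\ge5n-k-d_j.
\end{equation}
\end{cor}

\begin{proof}
The series $u$, $1-5t$ and $1-5T=1-5t^5u$ lie in $\UU$, and $V(t^{-n})=t^{-5n}u^{-n}$. By \eqref{eq:VSQ}, the element $V(Q_{j+1}t^{-n})/Q_j$ of $\Z((t))$ equals $t^{-5n}Pw$. Here $w\in\UU$, and $P$ is $1-t$ for even $j$ and $t(1-t)^3$ for odd $j$. Since $P$ has degree $d_j$, the coefficient of $t^{5n-k}$ in $Pw$ has valuation at least $(5n-k-d_j)/6$.
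\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $j\ge0$ and $n\in\Z$ define the integer
\[
x_j(n)=\CT\bigl(G\cdot V^j(Q_jt^{-n})\bigr).
\]
The second factor has $q$-order at least $5^j(\frac1{24}-n)$, and $G$ has order $-\frac5{24}$. Hence
\begin{equation}\label{eq:vanish}
x_j(n)=0\quad\text{if $n<0$, or if $n=0$ and $j\ge2$}.
\end{equation}
By Theorem \ref{thm:gen}, $x_0(n)=\CT(t^{-n-1}Dt)$. For $n\ne0$ this is the constant term of $-D(t^{-n})/n$. So
\begin{equation}\label{eq:x0}
x_0(0)=1,\qquad x_0(n)=0\quad(n\ne0).
\end{equation}
Applying $V^j$ to \eqref{eq:b}, multiplying by $G$ and taking constant terms gives
\begin{equation}\label{eq:rec}
x_{j+1}(n)=\sum_{0\le k\le5n}b_j(n,k)\,x_j(k).
\end{equation}
Consequently, if $6\nu(x_j(k))\ge m+k$ for all $k$, then
\begin{equation}\label{eq:step}
6\nu(x_{j+1}(n))\ge m+5n-d_j\quad\text{for all }n.
\end{equation}

\begin{theorem}\label{thm:x}
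For $s\ge1$ and all $n$,
\[
6\nu(x_{2s}(n))\ge6s-2+n,\qquad 6\nu(x_{2s+1}(n))\ge6s+5+n.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:vanish} we need only treat $n\ge1$. In view of \eqref{eq:x0}, we may use \eqref{eq:step} with $j=m=0$, and this gives the first of the bounds
\begin{equation}\label{eq:x12}
6\nu(x_1(n))\ge5n-1,\qquad 6\nu(x_2(n))\ge5n-4.
\end{equation}
As $x_1(0)$ is an integer, we have $6\nu(x_1(k))\ge k$ for all $k$, and \eqref{eq:step} gives the second. For $n\ge2$ we have $5n-4\ge4+n$. For $n=1$ the valuation is positive, so $6\nu(x_2(1))\ge6$. This proves the assertion for $x_2$.

Assume the assertion for $x_{2s}$. Then \eqref{eq:step} gives
\[
6\nu(x_{2s+1}(n))\ge6s+5n-3.
\]
For $n\ge2$ this is at least $6s+5+n$. For $n=1$ it shows that the valuation exceeds $s$, so $6\nu(x_{2s+1}(1))\ge6s+6$. This proves the assertion for $x_{2s+1}$. One more use of \eqref{eq:step} gives, for $n\ge1$,
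\begin{equation}\label{eq:even}
6\nu(x_{2s+2}(n))\ge6s+1+5n\ge6(s+1)-2+n,
\end{equation}
which completes the induction.
\end{proof}

Valuations are integers, so Theorem \ref{thm:x} and \eqref{eq:vanish} show that
\begin{equation}\label{eq:div}
x_{\alpha-1}(k)\equiv0\pmod{5^{\lfloor\alpha/2\rfloor}}\qquad(\alpha\ge3,\ k\in\Z).
\end{equation}

Now fix $\alpha\ge3$ and $n\ge0$. Put $m=24n+23$ if $\alpha$ is even, and $m=24n+19$ if $\alpha$ is odd. The two arguments of $a_f$ in \eqref{eq:main} are $(5^\alpha m+1)/24$ and $(5^{\alpha-2}m+1)/24$. So the left side of \eqref{eq:main} is the coefficient of $q^{5^{\alpha-1}m/24}$ in $G$, namely
\begin{equation}\label{eq:coef}
\CT\bigl(G\cdot V^{\alpha-1}(q^{-m/24})\bigr).
\end{equation}
Since $q^{-m/24}/Q_{\alpha-1}$ lies in $q^{-n-1}\Z[[q]]=t^{-n-1}\Z[[t]]$, we can write
\[
q^{-m/24}=\sum_{k\le n+1}e_k\,Q_{\alpha-1}t^{-k},\qquad e_k\in\Z.
\]
Thus \eqref{eq:coef} equals $\sum_{k=1}^{n+1}e_k\,x_{\alpha-1}(k)$, and Theorem \ref{thm:main} follows from \eqref{eq:div}.\qed

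\section{Further results}\label{sec:further}

Reading the same formulas modulo $25$ shows that nothing was lost in the estimates.

\begin{theorem}
The exponent $\lfloor\alpha/2\rfloor$ in \eqref{eq:main} cannot be increased for any $\alpha\ge3$. For $\alpha\ge4$ we have $\nu\bigl(a_f(\delta_\alpha)+a_f(\delta_{\alpha-2})\bigr)=\lfloor\alpha/2\rfloor$.
\end{theorem}

\begin{proof}
Expanding $Q_{\alpha-1}t^{-k}$ in powers of $q$ shows that $x_{\alpha-1}(k)$ is an integer combination of the numbers \eqref{eq:coef}, and that $x_{\alpha-1}(1)=a_f(\delta_\alpha)+a_f(\delta_{\alpha-2})$. So it suffices to prove that $\nu(x_2(2))=1$ and that $\nu(x_j(1))=\lceil j/2\rceil$ for $j\ge3$.

Modulo $25$ we have $A(T)\equiv1$, hence $u^{-1}\equiv B(t)$. Every element of $\UU$ is congruent to $1$ modulo $5$. So \eqref{eq:VSQ} gives, modulo $25$,
\begin{align*}
\sum_kb_0(1,k)t^{5-k}&\equiv(1-t)B(t),\\
\sum_kb_1(n,k)t^{5n-k}&\equiv t(1-t)^3\bigl(1+(n-\tfrac12)(B(t)-1)+5t+15t^5\bigr).
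\end{align*}
From these we read off
\begin{gather*}
b_0(1,0)\equiv-5,\qquad b_0(1,1)\equiv15,\qquad b_0(1,2)\equiv5,\qquad b_0(1,3)\equiv20,\\
b_1(1,0)\equiv20,\qquad b_1(1,1)\equiv4,\qquad b_1(2,0)\equiv5.
\end{gather*}
Now $x_1(0)=1$ and $x_1(1)\equiv-5$, while $x_1(k)\equiv0$ for $k\ge2$ by \eqref{eq:x12}. Also $5\mid b_1(2,1)$ by \eqref{eq:b}. Hence \eqref{eq:rec} gives $x_2(1)\equiv0$ and $x_2(2)\equiv5\pmod{25}$.

Note that $b_j$ depends only on the parity of $j$. In the sum \eqref{eq:rec} for $x_3(1)$, the term $k=2$ has valuation $2$. The other terms have valuation at least $3$, by the values above and \eqref{eq:x12}. So $\nu(x_3(1))=2$.

Suppose that $\nu(x_{2s+1}(1))=s+1$ for some $s\ge1$. In the sum for $x_{2s+2}(1)$, the term $k=1$ has valuation $s+1$, and the others have larger valuation by Theorem \ref{thm:x}. So $\nu(x_{2s+2}(1))=s+1$. In the sum for $x_{2s+3}(1)$, the term $k=1$ then has valuation $s+2$. By \eqref{eq:b} and \eqref{eq:even}, each term with $k\ge2$ has valuation at least $(6s+5+4k)/6>s+2$. So $\nu(x_{2s+3}(1))=s+2$, and the result follows by induction.
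\end{proof}

\end{document}
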